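\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CP{\mathbb{CP}}
\def\d{{\rm d}}
\def\pd{\partial}
\def\om{\omega}
\def\ep{\epsilon}
\def\vp{\varphi}
\def\iy{\infty}
\def\sm{\setminus}
\def\bT{{}^bT}
\def\ft{\mathfrak t}
\def\fp{\mathfrak p}
\def\fa{\mathfrak a}
\def\fk{\mathfrak k}
\begin{document}

\title{Compactification theorems for b-complex manifolds with generalized corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global structure theorems for the b-complex manifolds with generalized corners of Arg\"uz and Joyce. Suppose $X$ is compact and has an exact b-K\"ahler metric, or more generally that the normal vector field of each boundary face lies in the complexification of a compact torus of symmetries. Then the interior of $X$ is the complement of a normal crossing divisor in a compact complex manifold. The boundary flows need not have closed orbits.

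We also show that every asymptotically cylindrical K\"ahler manifold is Zariski open in a compact K\"ahler manifold, and that the analogue with corners of codimension two is false, even up to homeomorphism. Finally, we prove a Kodaira embedding theorem for b-complex manifolds.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Arg\"uz and Joyce \cite{ArJo} introduced b-complex manifolds with generalized corners (g-corners) as a differential-geometric setting for log geometry. The basic example is the Kato--Nakayama space of a complex manifold $S$ with a simple normal crossing divisor $D$, that is, the real oriented blow-up of $S$ along $D$. Its interior is $S\sm D$. They prove that all b-complex manifolds are locally standard to infinite order along their strata, and announce a characterization of Kato--Nakayama spaces among them.

Each boundary face of a b-complex manifold $X$ carries a natural flow, which we call its {\it Reeb flow}. On a Kato--Nakayama space these flows are periodic, and one recovers $S$ by collapsing their orbits. In general the orbits are not closed, even for flat K\"ahler metrics, and there is no Hausdorff quotient.

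This paper shows that for a large class of compact $X$, defined without any periodicity condition, the interior $X^\circ$ is nevertheless of the form $S\sm D$. The complex structure of $X^\circ$ is not deformed. We change the way the boundary is attached to it, one face at a time, until all the Reeb flows are periodic. We then ask when $S$ can be K\"ahler, and when $X^\circ$ is quasi-projective.

\subsection{Background and context}

We follow \cite{ArJo,Joyc} for manifolds with g-corners. Our manifolds $X$ are connected.

\begin{dfn}
\label{def1}
A {\it b-complex structure\/} on a manifold with g-corners $X$ of dimension $2n$ is an endomorphism $J$ of the b-tangent bundle $\bT X$ with $J^2=-1$ and vanishing Nijenhuis tensor, such that the b-normal bundle ${}^bN$ of each depth stratum satisfies
\begin{equation}
{}^bN\cap J({}^bN)=0.
\label{eqtrans}
\end{equation}
A {\it b-K\"ahler metric\/} is a smooth, positive definite, $J$-invariant metric $g$ on $\bT X$ such that $\om=g(J\cdot,\cdot)$ is closed.

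We call a complex manifold {\it compactifiable\/} if it is biholomorphic to $S\sm D$, for $S$ a compact complex manifold and $D$ a simple normal crossing divisor. We call it {\it quasi-K\"ahler\/} if $S$ can be chosen K\"ahler.
\end{dfn}

\begin{dfn}
\label{def2}
A connected K\"ahler manifold $(U,J,g)$ is {\it asymptotically cylindrical\/} if it is the union of a compact set and $H\times(-\iy,0]$, where $H$ is closed and possibly disconnected, and the following holds. For some $\delta>0$, the tensors $g-g_\iy$, $J-J_\iy$ and all their derivatives are $O(e^{\delta t})$ as $t\to-\iy$, where $g_\iy=\d t^2+g_H$ is a product metric on $H\times\R$ with a parallel complex structure $J_\iy$. The {\it Reeb field\/} is $J_\iy\pd_t$.
\end{dfn}

The closest earlier result is due to Haskins, Hein and Nordstr\"om \cite[\S 3]{HHN}.

\begin{thm}
\label{thmHHN}
Suppose $U$ is asymptotically cylindrical K\"ahler with cross-section $(S^1\times D)/\Z_m$, where $\Z_m$ acts by rotations of the circle and by K\"ahler isometries of $D$, and the Reeb field is tangent to the circle. Then $U$ is the complement of a divisor in a compact K\"ahler orbifold.
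\end{thm}

They verify the hypothesis for simply connected, irreducible Calabi--Yau manifolds with $n>2$, and point out that their construction need not apply to an arbitrary asymptotically cylindrical K\"ahler manifold. Chen and Wei \cite{ChWe} extend it to Calabi--Yau manifolds with ends modelled on unitary flat line bundles, in their work on ALH gravitational instantons. Li \cite{Li} and Conlon and Hein \cite{CoHe} prove compactification theorems for asymptotically conical manifolds. None of these results involves corners.

On the local side, Mendoza \cite{Mend} proved the formal Newlander--Nirenberg theorem for b-complex manifolds with boundary, and Barron and Francis \cite{BaFr} the smooth one. We shall need only the classical theorem \cite{NeNi}.

\subsection{Main results}

Our results are Theorems \ref{thmA}--\ref{thmE}, stated in \S\ref{sec31}. Three of them can be summarized as follows. {\it Exact\/} b-K\"ahler metrics, defined in \S\ref{sec22}, are those asymptotic to Riemannian products along all strata. They include the K\"ahler metrics which are exact b-metrics $\sum_i(\d x_i/x_i)^2+h$ in the sense of Melrose \cite{Melr}.

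\begin{thm}
{\bf(a)} The interior of a compact b-complex manifold with g-corners which admits an exact b-K\"ahler metric is compactifiable.

\noindent{\bf(b)} Every asymptotically cylindrical K\"ahler manifold is quasi-K\"ahler.

\noindent{\bf(c)} There is an example in {\bf(a)}, with ordinary corners of codimension two, whose interior is not homeomorphic to any quasi-K\"ahler manifold.
\end{thm}

Part (a) follows from Theorem \ref{thmA}, which involves no metric. Part (b) removes the hypothesis on the cross-section from Theorem \ref{thmHHN}, and (c) shows that the compactification in (a) must be allowed to be non-K\"ahler. Theorem \ref{thmE} characterizes smooth quasi-projective varieties in terms of b-complex manifolds.

Several ideas come from earlier work. Approximating a Reeb field by periodic ones is standard in Sasakian geometry, and is used with estimates in \cite{CoHe}. Passing from polar to Cartesian coordinates in order to apply a Newlander--Nirenberg theorem occurs in \cite{BaFr,HHN,Li}. The example in (c) combines the method of Voisin \cite{Vois} with the complex Lie groups used by Oeljeklaus and Toma \cite{OeTo}. For a different criterion for quasi-projectivity, using complete metrics of finite volume, see Mok and Zhong \cite{MoZh}.

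\section{Boundary models of b-complex manifolds}

Throughout this section $(X,J)$ is a compact b-complex manifold with g-corners.

\subsection{Strata and their models}

\begin{dfn}
A {\it stratum\/} $F$ will mean a component of a depth stratum $S^k(X)$ with $k\ge1$, replaced by the smallest connected cover on which its monoid bundle is trivial. This cover is finite and Galois. Write $N_F\cong\R^k$ for the space of flat sections of ${}^bN$ over $F$. The monoid bundle spans a cone $\sigma_F\subset N_F$.

A {\it face\/} $H$ is a component of the boundary $\pd X$ in the sense of \cite{Joyc}. It is a compact manifold with g-corners mapping to $X$, and $H^\circ$ is a stratum of depth one. The generator of its monoid bundle is a smooth section $v_H$ of $\bT X|_H$, and $Jv_H$ is the {\it Reeb field}. Each ray of $\sigma_F$ determines a map from $F$ to a face $H$, and is spanned by $v_H$.

For $x\in F$ let $\mathcal P_x$ be the monoid of germs at $x$ of interior maps $X\to[0,\iy)$. The {\it model\/} $M_F$ is the set of pairs $(x,\nu)$, where $\nu:\mathcal P_x\to(\R,+)$ is a monoid morphism with $\nu(h)=\log h(x)$ whenever $h(x)>0$. It is a principal $N_F$-bundle over $F$, and $TM_F$ is the pullback of $\bT X|_F$. We write $M_H$ for $M_{H^\circ}$.
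\end{dfn}

In a chart $X_Q\times\R^l$ with $Q$ toric, the model is $\mathrm{Hom}(Q^{\rm gp},\R)\times\R^l$, which is the interior of the chart in logarithmic coordinates. A smooth b-tensor on $X$, or along a face containing $F$, induces an $N_F$-invariant tensor on $M_F$, namely the limit of its translates. This operation respects Lie brackets, exterior derivatives and Levi-Civita connections. In particular $M_F$ is a complex manifold, and a b-K\"ahler metric induces a complete K\"ahler metric on it.

We call $X$ {\it simple\/} if it has ordinary corners and its faces $H_1,\ldots,H_m$ are embedded. Then there are boundary defining functions $x_i$, and we write $t_i=\log x_i$, $v_i=v_{H_i}$ and $H_I=\bigcap_{i\in I}H_i$. We have $M_F=F\times\R^k$ with $v_i=\pd/\pd t_i$, and $M_H$ is the interior of $H\times\R$.

\subsection{Toral structures and exact metrics}
\label{sec22}

\begin{dfn}
\label{deftoral}
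We call $X$ {\it toral\/} if for each face $H$ there is a compact torus $T_H$ acting holomorphically on $M_H$, such that:
\begin{itemize}
\item[(i)] its Lie algebra $\ft_H$ acts by smooth sections of $\bT X|_H$;
\item[(ii)] $v_H=\zeta_H-J\xi_H$ for some $\zeta_H,\xi_H\in\ft_H$.
\end{itemize}
Shrinking $T_H$, we always suppose that $\zeta_H,\xi_H$ generate a dense subgroup. We call $X$ {\it quasi-periodic\/} if we can take $\zeta_H=0$ for all $H$, so that $\xi_H=Jv_H$.

A b-K\"ahler metric is {\it exact\/} if for every stratum $F$, each element of $N_F$ is a gradient vector field on $M_F$.
\end{dfn}

The tori are only required to act on the models, and not on any open set in $X$. Kato--Nakayama spaces of pairs $(S,D)$ are quasi-periodic, with $T_H=S^1$.

\begin{lem}
\label{lemcomm}
Let $X$ be toral and $F$ a stratum. Let $H_1,\ldots,H_l$ be the faces, possibly with repetitions, given by the rays of $\sigma_F$. Then $\ft_{H_1},\ldots,\ft_{H_l}$ generate commuting holomorphic actions of compact tori on $M_F$.
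\end{lem}

\begin{proof}
The induced vector fields on $M_F$ are holomorphic, by continuity. Suppose $Y\in\ft_{H_i}$ has periodic flow on $M_{H_i}$. Its flows on $H_i$ and on $F$ are then periodic too; let $c$ be a common period. Follow the orbit of $x\in F$ for time $c$ through finitely many charts, extending $Y$ to a b-vector field in each. This gives a germ of diffeomorphism $\phi$ of $X$ at $x$ which acts trivially on $\sigma_F$. So for $f\in\mathcal P_x$ we have $f\circ\phi=h_ff$ with $h_f>0$ smooth. As $\phi$ acts trivially on $M_{H_i}$, we have $h_f=1$ on $H_i^\circ$ near $x$, and hence $h_f(x)=1$. Thus the flow of $Y$ on $M_F$ has period $c$. It follows that a finite cover $T$ of $T_{H_i}$ acts on $M_F$.

Any $Z\in\ft_{H_j}$ commutes on $M_F$ with $v_{H_i}=\zeta-J\xi$. Regard holomorphic vector fields as a complex Lie algebra, with $J$ acting as $\sqrt{-1}$. Take the Fourier components $Z_\chi$ of $Z$ under $T$, so that $[Y,Z_\chi]=\sqrt{-1}\chi(Y)Z_\chi$ for $Y\in\ft_{H_i}$. Then $(\sqrt{-1}\chi(\zeta)+\chi(\xi))Z_\chi=0$. If $Z_\chi\ne0$ then $\chi(\zeta)=\chi(\xi)=0$, so $\chi=0$ by density. Hence $Z$ is $T$-invariant.
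\end{proof}

\subsection{Reduction to ordinary corners}

\begin{prop}
\label{propblow}
There is a compact simple b-complex manifold $\tilde X$ and an interior map $\beta:\tilde X\to X$, biholomorphic on interiors, with $\bT\beta$ an isomorphism. If $X$ is toral or quasi-periodic then so is $\tilde X$. Exact b-K\"ahler metrics pull back to exact b-K\"ahler metrics.
\end{prop}

\begin{proof}
A rational subdivision of the cone of a chart defines a blow-up of that chart, and transition maps which preserve the subdivisions lift to the blow-ups \cite[\S 3]{Kott}. So the barycentric subdivisions define a blow-up of $X$. The local faces through one of its points come from cones of distinct dimensions, so its faces are embedded. We may now apply the main theorem of Kottke \cite{Kott} to a regular subdivision \cite{KKMS}, giving $\beta:\tilde X\to X$ with $\tilde X$ simple. In logarithmic coordinates $\beta$ is the identity, so $\bT\beta$ is an isomorphism and $J$ lifts.

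A stratum $\tilde F$ of $\tilde X$ corresponds to a stratum $F$ of $X$ and a cone $\sigma$ of the subdivision meeting the interior of $\sigma_F$. We have $N_{\tilde F}=\langle\sigma\rangle_\R\subseteq N_F$ and $M_{\tilde F}=M_F/\Delta$, where $\Delta$ is the finite group of deck transformations of $F$ preserving $\sigma$. So \eqref{eqtrans} and exactness are inherited.

If $\tilde F$ is the interior of a face $\tilde H$, write $v_{\tilde H}=\sum c_iv_{H_i}$ in terms of the rays of $\sigma_F$. By averaging, we can make the coefficients $\Delta$-invariant. The vector fields $\sum c_i\zeta_{H_i}$ and $\sum c_i\xi_{H_i}$ are then $\Delta$-invariant, and by Lemma \ref{lemcomm} they generate a dense subgroup of a compact torus acting on $M_{\tilde H}$. Its Lie algebra consists of sums of pullbacks of elements of the $\ft_{H_i}$, and these are smooth along $\tilde H$. This verifies Definition \ref{deftoral} for $\tilde X$.
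\end{proof}

\section{Compactifications of b-complex manifolds}

\subsection{The compactification theorems}
\label{sec31}

We begin with the general theorem, which is proved in \S\ref{sec32}.

\begin{thm}
\label{thmA}
Let $X$ be a compact toral b-complex manifold with g-corners. Then $X^\circ$ is compactifiable.

If $X$ is simple, then $X^\circ$ is biholomorphic to $S_0\sm(D_1\cup\cdots\cup D_m)$ for a compact complex orbifold $S_0$ and divisors $D_i$ with normal crossings. As a stratified topological space, $S_0$ is obtained from $X$ by collapsing the orbits of commuting circle actions on the faces $H_1,\ldots,H_m$.
\end{thm}

The next three results concern K\"ahler metrics, and are proved in \S\ref{sec33}--\S\ref{sec35}.

\begin{thm}
\label{thmB}
A compact simple b-complex manifold with an exact b-K\"ahler metric is toral. Hence $X^\circ$ is compactifiable for every compact b-complex manifold with g-corners $X$ which has an exact b-K\"ahler metric.
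\end{thm}

\begin{thm}
\label{thmC}
Every asymptotically cylindrical K\"ahler manifold is quasi-K\"ahler.
\end{thm}

\begin{thm}
\label{thmD}
There is a compact, simple, quasi-periodic b-complex manifold $X$ of complex dimension $5$, with corners of codimension at most two and an exact b-K\"ahler metric, such that $X^\circ$ is not homotopy equivalent to any quasi-K\"ahler manifold of dimension $5$.
\end{thm}

The last result is proved in \S\ref{sec36}. A {\it Hodge form\/} on $X$ is a smooth closed real b-form $\om$ of type $(1,1)$ which is positive on $X^\circ$, satisfies $\iota_{v_H}\om=0$ along each face $H$, and has $[\om]\in H^2(X^\circ,\Q)$. For ordinary corners, the condition on faces just says that $\om$ is a smooth $2$-form on $X$. No positivity is required at the boundary.

\begin{thm}
\label{thmE}
A connected complex manifold is biholomorphic to a smooth quasi-projective variety if and only if it is the interior of a compact quasi-periodic b-complex manifold with g-corners which admits a Hodge form.
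\end{thm}

Theorem \ref{thmA} is false without some hypothesis on the boundary.

\begin{ex}
Let $\Sigma$ be a compact curve of genus at least two, and $\hat\Sigma$ its real oriented blow-up at two points $p,p'$. Let $E$ be an elliptic curve, and $X\to\hat\Sigma$ a flat $E^2$-bundle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ around $p$. Then $X$ is a compact b-complex manifold with boundary.

Suppose $X^\circ=S\sm D$. The projection extends to $S\to\Sigma$ by Kwack's theorem \cite{Kwac}, as $\Sigma$ is compact and hyperbolic. The general fibre contains $E^2$ as a dense subset, so it equals $E^2$. But local monodromies of proper holomorphic maps to curves are quasi-unipotent \cite{Clem}, a contradiction.
\end{ex}

\begin{rem}
We do not decide whether $X^\circ$ is compactifiable for every compact $X$ with a b-K\"ahler metric which is not exact.
\end{rem}

\subsection{Proof of Theorem \ref{thmA}}
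\label{sec32}

\subsubsection{Set up for the proof}

By Proposition \ref{propblow} we may suppose $X$ is simple. Write $T_i,\ft_i,\zeta_i,\xi_i$ for the data of the face $H_i$. Then $T_i$ acts smoothly on $H_i$ and on its normal bundle. By Lemma \ref{lemcomm}, $T_I=\prod_{i\in I}T_i$ acts on $H_I$ and on its normal bundle.

\begin{lem}
\label{lemcollar}
We can choose the $x_i$, and collars $U_i=\{x_i<1\}\cong H_i\times[0,1)$, with the following properties. Let $T_i$ act on $U_i$ through the first factor.
\begin{itemize}
\item[{\rm(i)}] The collars identify $\bigcap_{i\in I}U_i$ with $H_I\times[0,1)^I$, and $T_i$ acts on this through $H_I$ for all $i\in I$.
\item[{\rm(ii)}] The generators of $T_i$ restrict along $H_i$ to the given sections of $\bT X|_{H_i}$.
\end{itemize}
\end{lem}

\begin{proof}
We use the following procedure twice. To construct an object on $X$, satisfying affine conditions, with $T_I$-invariant restriction to each $H_I$, we work by descending induction on $|I|$. The data already chosen on the faces of $H_I$ agree on intersections, so they extend smoothly to $H_I$. Averaging over $T_I$ does not change them on the faces.

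Apply this first to $\log x_j$, which we may change by adding a smooth function. On $H_j$ we regard it as a function on the normal bundle. We obtain $x_j$ with $Y(\log x_j)=0$ along $H_i$ for all $i,j$ and $Y\in\ft_i$. This will give (ii).

Let $U_i=\{x_i<\ep\}$, where $\ep$ is small and will be decreased finitely many times. Call a vector field $Z$ on $U_j$ a {\it $j$-field\/} if $Zx_i=\delta_{ij}$ on $U_i\cap U_j$ for all $i$, and $Z|_{H_i}$ is $T_i$-invariant for $i\ne j$. These exist by the same procedure, applied to the sets $H_I\cap U_j$ with $j\notin I$.

Suppose we have commuting $i$-fields $Z_i$ for $i<j$, and let $Z$ be a $j$-field. Write $Z^{(i)}$ for the $Z_i$-invariant extension of $Z|_{H_i}$, and set
\begin{equation*}
P_iZ=\chi(x_i)Z^{(i)}+(1-\chi(x_i))Z,
\end{equation*}
with $\chi$ a cutoff function equal to $1$ near $0$. This is again a $j$-field. It commutes with $Z_i$ near $H_i$, and with $Z_l$ near $H_l$ if $Z$ does. So $Z_j=P_1\cdots P_{j-1}Z$ continues the induction. The flows of $Z_1,\ldots,Z_m$ give collars satisfying (i). Finally replace $x_i$ by $x_i/\ep$.
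\end{proof}

We fix these collars and torus actions for the rest of the proof, and vary $J$. We work with finitely many derivatives. A b-tensor is $C^r$ if its coefficients in a smooth frame of $\bT X$ are $C^r$ up to the boundary.

\begin{dfn}
An {\it $r$-structure\/} is a $C^r$ endomorphism $J$ of $\bT X$ with $J^2=-1$ and vanishing Nijenhuis tensor, together with elements $\zeta_i,\xi_i\in\ft_i$, such that along each $H_i$ we have
\begin{equation}
\mathcal L_YJ=0\quad\text{for all $Y\in\ft_i$},\qquad v_i=\zeta_i-J\xi_i.
\label{eqrstr}
\end{equation}
Here we do not require $\zeta_i,\xi_i$ to generate a dense subgroup of $T_i$.
\end{dfn}

The given $J$ is an $r$-structure for every $r$.

\subsubsection{Making one Reeb flow periodic}

Let $J$ be an $r$-structure with $r\ge3$. We work at one face, say $H=H_1$, and drop the index $1$. Identify $U_1\sm H$ with $H\times(-\iy,0)$ using $t=\log x_1$. Let $J_\iy$ be the translation-invariant structure on $H\times\R$ given by $J|_H$.

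For a b-tensor $A$ on $H\times\R$, write $|A|_l(p)$ for the norm of its $l$-jet at $p$, taken in translation-invariant b-frames, with ordinary derivatives in $H$ and $t$. Thus $|J-J_\iy|_{r-1}=O(e^t)$.

\begin{lem}
\label{lemflow}
Let $\ep>0$. If $\xi'\in\ft$ is sufficiently close to $\xi$, then $w=-J_\iy\xi'$ satisfies $|w(t)-1|<\ep$. Its flow $\phi_s$ preserves $J_\iy$ and commutes with $T$, and for b-tensors $A$ of rank at most two,
\begin{equation}
|\phi_s^*A|_{r-1}(p)\le Ce^{\ep|s|}\,|A|_{r-1}(\phi_s(p)).
\label{eqflow}
\end{equation}
\end{lem}

\begin{proof}
The field $w$ is $T$-invariant, and integrability gives $\mathcal L_wJ_\iy=-J_\iy\mathcal L_{\xi'}J_\iy=0$. By \eqref{eqrstr} we have $w=(\pd_t-\zeta)+Y$ with $Y=J_\iy(\xi-\xi')$, and the two summands commute. The flow of $\pd_t-\zeta$ lies in $\R\times T$, so it changes jet norms by a bounded factor.

The field $Y$ is translation-invariant, with $C^r$ norm $\ep'=O(|\xi-\xi'|)$. Its time $s$ flow is a composition of $\lceil\ep'|s|\rceil$ time one flows of translation-invariant b-vector fields of $C^r$ norm at most one. Each such map $\phi$ is bounded in $C^r$, as are the functions $\log(x_j\circ\phi/x_j)$. So it changes $(r-1)$-jet norms of b-tensors by a factor at most $C_0$, independent of $\xi'$. It is enough to take $\ep'$ small with $\ep'\log C_0<\ep$.
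\end{proof}

\begin{prop}
\label{proptwist}
There is a $C^r$ diffeomorphism $\Psi$ of $X^\circ$ such that $\Psi^*J$ extends to an $(r-1)$-structure in which $\zeta_1=0$, the flow of $\xi_1$ is periodic, and $\zeta_j,\xi_j$ are unchanged for $j\ne1$.
\end{prop}

\begin{proof}
Periodic elements are dense in $\ft$. Choose one, $\xi'$, satisfying Lemma \ref{lemflow} with $\ep=\frac14$. Fix $\kappa>2r$, and a cutoff function $\chi(t)$ equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$. Set
\begin{equation*}
u=\chi\kappa w+(1-\chi)\pd_t,\qquad \Psi(y,t)=\exp(tu)(y,0).
\end{equation*}
As $u(t)$ lies between positive constants, $\Psi$ is a $T$-equivariant $C^r$ diffeomorphism of $H\times(-\iy,0)$ with $\Psi_*\pd_t=u$. It is the identity for $t\ge-1$, and we extend it by the identity to $X\sm H$.

For $t\ll0$ we have $\Psi_*\pd_t=\kappa w$. So there $J'_\iy=\Psi^*J_\iy$ is independent of $t$ and $T$-invariant, and $J'_\iy\pd_t=\kappa\xi'$. Also $t\circ\Psi\le\frac34\kappa t+C$, so \eqref{eqflow} gives
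\begin{equation}
|\Psi^*J-J'_\iy|_{r-1}=O(e^{\kappa t/2})=O(x_1^{\kappa/2}).
\label{eqerr}
\end{equation}
This is uniform up to the corners of $H$. Since $\kappa/2>r$, the tensor $\Psi^*J$ is $C^{r-1}$ on $X$. It satisfies \eqref{eqrstr} along $H_1$, with $(0,\kappa\xi')$ in place of $(\zeta_1,\xi_1)$.

Now let $j\ne1$ and $Y\in\ft_j$. By Lemma \ref{lemcollar}, $Y$ is independent of $t$, satisfies $Y(t)=0$, and commutes with $\xi'$. By \eqref{eqrstr} on $H_1\cap H_j$, it preserves $J_\iy$ along $H_j$. So the b-vector field $[Y,u]$ vanishes along $H_j$, and $\Psi$ preserves $Y$ along $H_j$. It also preserves the canonical section $v_j$. Hence \eqref{eqrstr} holds for $\Psi^*J$ along $H_j\sm H_1$, and by continuity along $H_j$.
\end{proof}

The map $\Psi$ need not extend continuously to $H$. This is what allows it to change the dynamics of the Reeb flow.

\subsubsection{Finishing the proof}
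\label{sec323}

Set $l=2n+1$. Applying Proposition \ref{proptwist} to each face in turn, we may suppose that $J$ is an $r$-structure with $r>l$, and that $Jv_i=\xi_i$ along $H_i$ with $\xi_i$ periodic. Choose a period $2\pi q_i$ of $\xi_i$ with $q_i>l+1$. Then $q_i\xi_i$ generates an action of $S^1=\R/2\pi\Z$ on $U_i$, which need not be effective.

Let $S_0$ be the quotient of $X$ obtained by collapsing the orbits of $(S^1)^I$ in $H_I$, for all $I$. The equivalence relation is closed, so $S_0$ is compact and Hausdorff. Let $D_i$ be the image of $H_i$.

The action of $(S^1)^I$ on $H_I$ is locally free. Indeed, suppose $\sum_{i\in I}c_i\xi_i$ vanishes at a point as an ordinary tangent vector. It annihilates $\log x_j$ for all faces $H_j$ through that point, so it vanishes as a b-vector. Applying $J$ gives $\sum c_iv_i=0$, so all $c_i$ are zero.

By the slice theorem, an orbit in $H_I^\circ$ therefore has a neighbourhood
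\begin{equation*}
\bigl([0,1)^I\times(S^1)^I\times B\bigr)/\Gamma
\end{equation*}
in $X$. Here $B$ is a ball, and $\Gamma$ is a finite group acting by translations on $(S^1)^I$ and linearly on $B$. Write $x_i,\theta_i,y_a$ for the coordinates, and put
\begin{equation*}
z_i=x_i^{1/q_i}e^{\sqrt{-1}\theta_i}.
\end{equation*}
The image of this neighbourhood in $S_0$ is $W/\Gamma$, where $W=\{z\in\C^I:|z_i|<1\}\times B$.

\begin{lem}
\label{lemdesc}
Let $f(x,\theta,y)$ be $C^r$, and independent of $\theta_i$ on $\{x_i=0\}$ for each $i\in I$. Then $f$ is a $C^l$ function on $W$. If also $f=0$ on $\{x_i=0\}$, then $f/z_i$ is $C^l$ on $W$.
\end{lem}

\begin{proof}
Consider a derivative of $f$ of order at most $l$ in $z,\bar z,y$. Let $I'$ be the set of $j$ for which it involves $z_j$ or $\bar z_j$. If $I'=\emptyset$ it is continuous on $W$. Otherwise put $\rho=\min_{j\in I'}|z_j|$. The derivative is a combination, with coefficients $O(\rho^{-l})$, of functions
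\begin{equation*}
\textstyle\prod_{j\in I'}(x_j\pd_{x_j})^{a_j}\pd_{\theta_j}^{b_j}\,\pd_y^cf,\qquad a_j+b_j>0.
\end{equation*}
Each of these is continuous on $W$ and vanishes on $\{x_j=0\}$ for every $j\in I'$. So it is $O(\min_{j\in I'}x_j)=o(\rho^{l+1})$. Thus all derivatives of order at most $l$ extend continuously over $W$, and $f$ is $C^l$. For $f/z_i$ we add $i$ to $I'$, and the coefficients become $O(\rho^{-l-1})$.
\end{proof}

By \eqref{eqrstr}, the lemma applies to the coefficients of $J$ in the frame $e_i=z_i\pd_{z_i}$, $\bar e_i$, $\pd_{y_a}$. Moreover $Jv_i=\xi_i$ says that $Je_i=\sqrt{-1}e_i$ on $\{x_i=0\}$. Hence $J\pd_{y_a}$ and
\begin{equation*}
J\pd_{z_i}=\sqrt{-1}\pd_{z_i}+z_i^{-1}(Je_i-\sqrt{-1}e_i)
\end{equation*}
are $C^l$ vector fields on $W$. So $J$ extends to a $C^l$ almost complex structure on $W$, which preserves the tangent spaces of each $\{z_i=0\}$. Its Nijenhuis tensor vanishes by continuity.

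By the Newlander--Nirenberg theorem \cite{NeNi}, $W$ is a complex manifold. The $\{z_i=0\}$ are transverse complex hypersurfaces, and $\Gamma$ acts holomorphically. By Cartan \cite{Cart}, $W/\Gamma$ is a normal complex space. Its holomorphic functions are the continuous functions which are holomorphic off the $D_i$, so these structures agree on overlaps. This makes $S_0$ a compact complex orbifold. Resolving the singularities of $(S_0,\bigcup D_i)$, without changing $X^\circ$ \cite{BiMi}, proves Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmB}}
\label{sec33}

The second statement follows from the first by Proposition \ref{propblow} and Theorem \ref{thmA}. So let $X$ be simple, with an exact b-K\"ahler metric $g$. Fix a face $H=H_1$, and write $M=M_H$. A Killing field which is a gradient is parallel, so $N_F$ consists of parallel vector fields on each model $M_F$.

\subsubsection{Killing fields near the corners}

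Let $Z$ be a Killing field on $M$ commuting with $v_1$, and put $A=\nabla Z$. Then $A$ is skew, and
\begin{equation}
\nabla_YZ=AY,\qquad\nabla_YA=R(Y,Z).
\label{eqkill}
\end{equation}
Work in a coordinate b-frame near a point of $H\cap H_j$, for $j\ne1$. By \eqref{eqkill}, $\mathbf s=(Z,A)$ satisfies an equation $x_j\pd_{x_j}\mathbf s=(B^0+x_jB^1)\mathbf s$, where $B^0,B^1$ are smooth and $B^0$ is independent of $x_j$. On $x_j=0$ we have $\nabla v_j=0$. So there the Christoffel symbols of $\nabla_{v_j}$ vanish, and $R(v_j,\cdot)=0$. Hence
\begin{equation*}
B^0(Z,A)=(Av_j,0),\qquad (B^0)^2=0.
\end{equation*}

This regular singular equation has no resonances, so its solutions are
\begin{equation}
\mathbf s=P\,(1+t_jB^0)\,\mathbf c,
\label{eqfuchs}
\end{equation}
with $\mathbf c$ independent of $x_j$, and $P=1+x_jQ$ smooth in all variables. Explicitly, $Q$ is found by iteration from $Q(x_j)=\int_0^1\sigma^{-\mathrm{ad}B^0}(B^1P)(\sigma x_j)\,\d\sigma$. Therefore, along a coordinate ray $x_j\to0$ ending at a point $y$ of depth two in $X$,
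\begin{equation}
A=A_y+O(x_j|t_j|),\qquad Z=t_jA_yv_j+O(1),
\label{eqray}
\end{equation}
where $A_y$ depends linearly on $Z$.

\begin{lem}
\label{lemsmooth}
If $A_yv_j=0$ for all such rays, then $Z$ is a smooth section of $\bT X|_H$. In particular, this holds for every parallel vector field on $M$.
\end{lem}

\begin{proof}
We have $B^0\mathbf c=0$ in \eqref{eqfuchs}. So $\mathbf s$ is a smooth matrix times $\mathbf s|_{x_j=\ep}$. Applying this to each boundary coordinate in turn, we write $\mathbf s$ as a smooth matrix times its values on a slice in the interior of $H$.
\end{proof}

\subsubsection{The torus}

Let $\fp$ be the Euclidean vector space of parallel vector fields on $M$. It is abelian and $J$-invariant, and contains $v_1$. Let $\fa\subseteq\fp$ be the subspace of gradients, and $\fk=\fa^\perp$.

\begin{lem}
\label{lemtorus}
We have $\fp=\fk+J\fk$. The group $\exp\fk$ has compact closure $T$ in the isometry group of $M$.
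\end{lem}

\begin{proof}
Let $F\subseteq H$ be a stratum of maximal depth, so that $F$ is compact. If $V\in\fa$, then $V|_F$ is a parallel gradient field on $M_F$, since a limit of exact $1$-forms is exact. Its component orthogonal to $N_F$ is then the gradient of an $N_F$-invariant function. This function has a critical point as $F$ is compact, so the component is zero. Thus restriction, which is injective on $\fp$, maps $\fa$ into $N_F$. Now \eqref{eqtrans} gives $\fa\cap J\fa=0$. Taking orthogonal complements gives $\fp=\fk+J\fk$.

For the second part, fix $p\in M$ and a sequence $\phi_k\in\exp\fk$. It is enough to show that $p_k=\phi_k(p)$ has a convergent subsequence. We may suppose that the images of $p_k$ in $H$ converge to a point $y$ in some stratum $F$. Let $H_i$, for $i\in I$, be the faces through $y$, so that $1\in I$.

After translating the coordinates $t_i$ for $i\in I$, the pointed manifolds $(M,p_k)$ converge smoothly to $M_F$. So a subsequence of the isometries $\phi_k$ converges to a local isometry $\Phi:M\to M_F$. Each $\phi_k$ preserves every $V\in\fp$, so $\Phi_*V=V|_F$ by Lemma \ref{lemsmooth}. For $i\in I$ the field $V_i=\Phi^*v_i$ therefore lies in $\fa$, and has $V_i(y)=v_i(y)$.

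Write $V_i=\nabla f_i$. As $\d f_i$ is a smooth closed b-form, its residues $\d f_i(v_j)$ are locally constant along the faces. Near $y$ we thus have
\begin{equation*}
\textstyle f_i=\sum_{j\in I}g(v_i,v_j)(y)\,t_j+O(1).
\end{equation*}
But $f_i(p_k)=f_i(p)$, because $\fk\perp V_i$. The Gram matrix is invertible, so $t_j(p_k)$ is bounded for all $j\in I$. Hence $I=\{1\}$, and $p_k$ has a convergent subsequence in $M$.
\end{proof}

\subsubsection{Finishing the proof}

The torus $T$ acts holomorphically, commutes with $v_1$, and satisfies Definition \ref{deftoral}(ii). It remains to show that its Lie algebra $\ft$, which may be larger than $\fk$, satisfies the condition of Lemma \ref{lemsmooth}.

Suppose this fails for some ray, with endpoint $y$. Since $\exp\fk$ is dense in $T$, there are arbitrarily small $Z\in\ft$ with $A_yv_j\ne0$ and $\exp Z=\exp V$ for some $V\in\fk$. Then $\exp Z$ moves each point of $M$ by a distance at most $|V|$. We shall contradict this.

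Let $E$ be the stratum containing $y$, and $f$ a function on $M_E$ with gradient $v_j$. A collar identifies the part of $\{t_j\ll0\}\subset M$ adjacent to $E$ with an open set in $M_E$. The two metrics differ by $O(x_j)$, uniformly and with all b-derivatives. So for the metric of $M$ we have $|\d f|\le C$ and $|\nabla\d f|\le Cx_j$ there.

Let $p_L$ be the point of the ray with $t_j=-L$, and set $\gamma(s)=\exp(sZ)p_L$ for $0\le s\le1$. By \eqref{eqray}, $\gamma$ has constant speed $L|A_yv_j|+O(1)$. If $Z$ was chosen small, then $\gamma$ stays in $\{t_j\le-L/2\}$ for large $L$, and $\|A_y\|<\pi$.

Use a parallel frame along $\gamma$. In it, $A$ is constant by \eqref{eqkill}, so $\dot\gamma(s)=e^{sA}Z(p_L)$. Also $\nabla f=v_j(p_L)+O(Le^{-L/2})$. Therefore
\begin{align*}
f(\gamma(1))-f(\gamma(0))&=-L\int_0^1g(e^{sA_y}A_yv_j,v_j)\,\d s+O(1)\\
&=\tfrac12L\,|e^{A_y}v_j-v_j|^2+O(1).
\end{align*}
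Here $e^{A_y}v_j\ne v_j$, as $A_yv_j\ne0$ and $\|A_y\|<\pi$. So this is unbounded as $L\to\iy$, whereas it is at most $C|V|$. This proves Theorem \ref{thmB}. \qed

\subsection{Proof of Theorem \ref{thmC}}
\label{sec34}

Use the notation of Definition \ref{def2}. Write $\xi=J_\iy\pd_t$, and $\eta$ for its dual $1$-form, so that $\om_\iy=\d t\wedge\eta+\om_H$. On each component $H_i$ of $H$, the flow of $\xi$ is dense in a torus $T_i$ of isometries, which acts holomorphically on $H_i\times\R$. Thus Lemma \ref{lemflow} applies with $\zeta=0$. We first change the K\"ahler form so that a periodic $\xi'$ near $\xi$ becomes Hamiltonian on the cylinder. We then perform a version of symplectic cutting.

Let $J$ act on $1$-forms through the metric, and put $\d^cf=J\d f$. If $\xi'$ is holomorphic, $w=-J\xi'$ and $\xi'\vp=0$, then Cartan's formula gives
\begin{equation}
\iota_{\xi'}\d\d^c\vp=-\d(w\vp).
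\label{eqcartan}
\end{equation}

\subsubsection{Changing the K\"ahler form}

We use two standard facts about asymptotically cylindrical manifolds, for which see \cite[Ch.~6]{Melr} and \cite[\S 2.1]{HHN}. They hold after decreasing $\delta$.
\begin{itemize}
\item[(1)] A bounded harmonic form $b$ is closed and coclosed. It equals $b_\iy+O(e^{\delta t})$, with $b_\iy$ harmonic and translation-invariant.
\item[(2)] Let $\gamma$ be a translation-invariant harmonic form, with $\int_H\langle\gamma,b_\iy\rangle=0$ for all bounded harmonic $b$ of the same degree. Then there is a harmonic form $t\gamma+\gamma'+O(e^{\delta t})$ on $U$, with $\gamma'$ harmonic and translation-invariant.
\end{itemize}
The error estimates hold with all derivatives. As $g$ is K\"ahler, the components of each type $(p,q)$ of a bounded harmonic form are harmonic, and hence closed.

Let $K$ be the set of $Y=(Y_i)\in\bigoplus\ft_i$ such that $\int_Hb(Y)=0$ for all closed $1$-forms $b$ on $U$, restricted to any cross-section. Equivalently, $(\mathrm{vol}(H_i)Y_i)$ lies in the kernel of the rational linear map $\bigoplus H_1(T_i,\R)\to H_1(U,\R)$ given by the orbits. So the $Y$ for which every $Y_i$ is periodic are dense in $K$. Also $\xi\in K$, by Stokes' theorem applied to $b\wedge\om^{n-1}$.

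For $Y\in K$ the constants $\eta(Y_i)$ are independent of $i$. To see this, let $\sum\lambda_i\mathrm{vol}(H_i)=0$. By (2) there is a harmonic function $h$ equal to $\lambda_it+O(1)$ on the $i$th end. Then $J\d h$ is closed, and so $\sum\lambda_i\mathrm{vol}(H_i)\eta(Y_i)=0$.

After rescaling, we can therefore find $\xi'\in K$, arbitrarily close to $\xi$ and periodic on each $H_i$, with $\eta(\xi')=1$. Put $Y=\xi-\xi'$. Let $\beta$ be the harmonic $1$-form on $H$ cohomologous to the closed form $\iota_Y\om_H=JY^\flat$. It is torus-invariant, so $\beta(\xi')$ is locally constant. Its value is the mean of $\om_H(Y,\xi')$, which is zero.

Set $\gamma=-J\beta$. For any bounded harmonic $1$-form $b$, the form $Jb_\iy$ is coclosed, so
\begin{equation*}
\int_H\langle\gamma,b_\iy\rangle=\int_H\langle\beta,Jb_\iy\rangle=\int_H\langle JY^\flat,Jb_\iy\rangle=\int_Hb_\iy(Y)=0.
\end{equation*}
So (2) gives a harmonic $1$-form $a$, which we choose to depend linearly on $Y$. Then $\d a$ is bounded and harmonic, and $\om'=\om+2(\d a)^{1,1}$ is closed. For $Y$ small, $\om'$ is a K\"ahler form. It equals $\om'_\iy+O(e^{\delta t})$, where
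\begin{equation*}
\om'_\iy=\om_\iy+\d t\wedge\gamma+\eta\wedge\beta.
\end{equation*}
On each end we find that
\begin{equation*}
\iota_{\xi'}\om'_\iy=-(1+\gamma(\xi'))\,\d t+(\beta-\iota_Y\om_H)=-\d\tau.
\end{equation*}
Here $\tau=ct+f$, for a constant $c>0$ and a torus-invariant function $f$ on $H_i$.

\subsubsection{Finishing the proof}

We treat each end separately. Fix $r>2n+4$. As $\delta$ does not depend on $\xi'$, we can take $\ep$ in Lemma \ref{lemflow} as small as we like compared with $\delta$. Put $w=-J_\iy\xi'$. Then $w\tau=\om'_\iy(w,J_\iy w)>0$, and the flow of $w$ identifies the cylinder with $\{\tau=0\}\times\R$. Write $s$ for the second coordinate.

Define $\vp$ by $w\vp=\tau$ and $\vp|_{s=0}=0$. By \eqref{eqcartan}, the closed $(1,1)$-form $\om_D=\om'_\iy-\d\d^c\vp$ is annihilated by $\xi'$, and hence by $w$. So it is invariant under both. As $\vp$ vanishes to second order on $\{s=0\}$, the forms $\om_D$ and $\om'_\iy$ agree on the complex tangent spaces of this hypersurface. Thus $\om_D\ge0$, with kernel $\langle w,\xi'\rangle$.

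Choose a smooth convex function $\varrho$ with $\varrho=0$ on $(-\iy,1]$ and $\varrho'=1$ on $[2,\iy)$. Let $\vp_1=\varrho(\vp)$ for $s\ge0$, and $\vp_1=0$ for $s\le0$. For $s\ge0$ we have
\begin{equation*}
\om_D+\d\d^c\vp_1=(1-\varrho')\om_D+\varrho'\om'_\iy+\varrho''\,\d\vp\wedge\d^c\vp.
\end{equation*}
So this form is semipositive everywhere, with kernel contained in $\langle w,\xi'\rangle$. It equals $\om'_\iy$ for $s\ge s_0$, say.

Take a large period $2\pi q$ of $\xi'$, and add a divisor at $s=-\iy$ using the charts of \S\ref{sec323}, with $|z|=e^{s/q}$. In these charts $\d\d^c|z|^2$ is positive in the $z$ direction, including at $z=0$. Let $\chi(s)$ be a cutoff function equal to $1$ for $s\le s_0$ and to $0$ for $s\ge s_0+1$, and set
\begin{equation*}
\psi=\vp_1-\vp+\ep'\chi e^{2s/q}.
\end{equation*}
By compactness, $\om'_\iy+\d\d^c\psi$ is positive definite in all these charts when $\ep'>0$ is small. The function $\psi$ is constant for $s\ge s_0+1$.

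So far we have used $J_\iy$. Now translate the identification of the end of $U$ with the cylinder, so that the end is $\{t\le L\}$, and $J-J_\iy$, $\om'-\om'_\iy$ are $O(e^{\delta(t-L)})$. Use the product structure given by $s$, on the region $s\le s_0+1$. By Lemma \ref{lemflow}, these two differences are $O(e^{-\delta L}e^{3\delta s/4})$ in $C^{r-1}$, and $\psi$ is $O(e^{\delta|s|/4})$ in $C^{r-1}$. Hence in $C^{r-2}$ we have
\begin{equation}
(\om'+\d\d^c_J\psi)-(\om'_\iy+\d\d^c_{J_\iy}\psi)=O\bigl(e^{-\delta L}|z|^{q\delta/2}\bigr).
\label{eqcut}
\end{equation}

With boundary defining function $e^{s/\kappa}$ for $\kappa$ large, $J$ is an $(r-1)$-structure with periodic Reeb field. So \S\ref{sec323} compactifies $(U,J)$ to an orbifold $S_0$. For $q$ large, $J$ and $\om'+\d\d^c_J\psi$ are $C^2$ in its charts, and they converge uniformly there to their models as $L\to\iy$, by \eqref{eqcut} and the bound on $J-J_\iy$. So for large $L$ we obtain a $C^2$ orbifold K\"ahler form on $S_0$, equal to $\om'$ away from the ends.

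Its invariant local potentials descend to continuous strictly plurisubharmonic functions on $S_0$ with pluriharmonic differences. By Varouchas \cite{Varo}, $S_0$ is a K\"ahler space. A resolution by blow-ups is then a compact K\"ahler manifold, proving Theorem \ref{thmC}. \qed

\subsection{Proof of Theorem \ref{thmD}}
\label{sec35}

\subsubsection{The example}

Let $\alpha^3=2$, and let $\sigma,\sigma'$ be the real embedding and a complex embedding of $\Q(\alpha)$. The complex Lie group
\begin{equation*}
G_0=\C^2\big/\bigl\{(\sqrt{-1}\,\sigma(k),\sigma'(k)):k\in\Z[\alpha]\bigr\}
\end{equation*}
is $\R\times T^3$, where the projection $\ell:G_0\to\R$ is the real part of the first coordinate. The ring $\Z[\alpha]$ acts on $G_0$ by holomorphic endomorphisms. Put $G=G_0^2=\R^2\times T^6$, and define split surjections $p_a:G\to G_0$ by
\begin{equation*}
p_1=g_1,\qquad p_2=g_2,\qquad p_3=g_2-g_1,\qquad p_4=g_2-\alpha g_1.
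\end{equation*}
Choose distinct $c_1,\ldots,c_4\in\CP^1$. Let $U$ be the blow-up of $G\times\CP^1$ along the four disjoint submanifolds $B_a=\ker p_a\times\{c_a\}$.

The linear forms $\ell\circ p_a$ on $\R^2$ have distinct kernels. These form eight rays, spanned by vectors $n_i$ for $i\in\Z_8$, in cyclic order. Compactify $\R^2$ to an octagon $O$ by adding, for each $i$, the chart $[0,\iy)^2$ in which $sn_i+s'n_{i+1}$ has coordinates $(e^{-s},e^{-s'})$. The constant vector fields form a frame of $\bT O$, and $v_i=-n_i$. Thus $O\times T^6\times\CP^1$ is a b-complex manifold; \eqref{eqtrans} holds as $\R^2$ is totally real in $G$. The sum $\om_0$ of the flat and Fubini--Study forms is exact b-K\"ahler.

The closure of $B_a$ meets the boundary only in the interiors of two faces. Near it, $p_a\times\mathrm{id}$ extends to a smooth fibration over an open set in $G_0\times\CP^1$, whose fibre is an interval times $T^3$. Pulling back the blow-up of the point $(0,c_a)$, for each $a$, gives a compact simple b-complex manifold $X$ with $X^\circ=U$.

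On the blow-up of $G_0\times\CP^1$, choose a closed $(1,1)$-form supported near the exceptional divisor and positive on it. Let $\theta_a$ be its pullback to $X$. Then $\om_0+\ep\sum\theta_a$ is b-K\"ahler for small $\ep>0$. It is exact, since $\iota_{v_i}\theta_a=0$ along $H_i$ for all $i,a$. If $n_i\in\ker(\ell\circ p_a)$, then the maximal compact torus of $\ker p_a$ acts on $M_{H_i}$, and its Lie algebra contains $Jv_i$. So $X$ is quasi-periodic.

\subsubsection{The obstruction}

Use rational coefficients. Put $V=H^1(U)=H^1(G)$ and $V_a=p_a^*H^1(G_0)$. Then $\dim V_a=3$, and $V_a\cap V_b=0$ for $a\ne b$. Let $h$ be the class from $\CP^1$, and $e_a$ the exceptional classes. The formula for the cohomology of a blow-up gives $\Lambda^*V\subset H^*(U)$, and
\begin{equation*}
H^2(U)/\Lambda^2V=\langle h,e_1,\ldots,e_4\rangle,\qquad H^3(U)/\Lambda^3V=hV\oplus\textstyle\bigoplus_ae_a(V/V_a).
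\end{equation*}
So $V_1,\ldots,V_4$ are exactly the nonzero proper subspaces which occur as kernels of maps $V\to H^3(U)/\Lambda^3V$ given by cup product with a class in $H^2(U)$. The same holds over $\C$. Hence a connected group of graded ring automorphisms of $H^*(U,\C)$ preserves each $V_a\otimes\C$.

Suppose $U$ is homotopy equivalent to a quasi-K\"ahler manifold of dimension $5$. Then $H^*(U)$ has a mixed Hodge structure \cite{Deli,Fuji}. Its Deligne bigrading $I^{p,q}$ is multiplicative, with $I^{p,q}=0$ for $p>5$. In degree one we have $V\otimes\C=I^{1,0}\oplus I^{0,1}\oplus I^{1,1}$. The first two summands are conjugate, and span a rational subspace $W_1$.

The bigrading defines an action of $(\C^*)^2$ by ring automorphisms, so each $V_a\otimes\C$ is bigraded. Therefore $W_1\cap V_a$ has even dimension. Now $V=V_1\oplus V_2$, and $V_3,V_4$ are the graphs of two isomorphisms $V_2\to V_1$, which must preserve the bigrading. They differ by the action of $\alpha$ on $V_1$. So $W_1\cap V_1$ is a $\Q(\alpha)$-subspace of $V_1$, and has dimension $0$ or $3$ over $\Q$. Thus it is zero, and so are $W_1\cap V_2$ and $W_1$.

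It follows that $V\otimes\C=I^{1,1}$, and so $0\ne\Lambda^6V\subset I^{6,6}=0$. This contradiction proves Theorem \ref{thmD}. \qed

\subsection{Proof of Theorem \ref{thmE}}
\label{sec36}

A smooth quasi-projective variety is $S\sm D$, with $S$ projective and $D$ a simple normal crossing divisor. The Fubini--Study form pulls back to a Hodge form on the Kato--Nakayama space.

For the converse, let $X$ be quasi-periodic with a Hodge form $\om$. By Proposition \ref{propblow} we may suppose $X$ is simple, since the pullback of $\om$ is again a Hodge form.

\subsubsection{Extending the Hodge form as a current}

We follow $\om$ through the proof of Proposition \ref{proptwist}, using its notation, now with $\ep=\frac18$. Suppose $\om$ is $C^r$, closed and of type $(1,1)$, with rational class, and $\iota_{v_j}\om=0$ along each $H_j$. As $\xi_j=Jv_j$, we also have $\iota_{\xi_j}\om=0$ along $H_j$.

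At the face $H$ being treated, the flow of $\xi$ is dense in $T$. It preserves the limit form $\om_\iy$, which is therefore $T$-invariant. For a loop in $H$, consider the period of the closed form $\iota_Y\om_\iy$ as a linear function of $Y\in\ft$. For $Y$ in the integer lattice it is the integral of $\om_\iy$ over a $2$-torus, so it is rational. It vanishes at $\xi$, so by density it vanishes identically. Hence $\iota_{\xi'}\om_\iy=\d\mu$ for a $C^r$ function $\mu$ on $H$. We have $\xi\mu=0$, so $\mu$ is $T$-invariant. Likewise $\xi_j\mu=0$ on $H\cap H_j$.

Define $\vp$ on $X\sm H$ by $u\vp=\kappa\chi\mu$, with $\vp=0$ outside $\{t<-1\}$, and set
\begin{equation*}
\om'=\Psi^*(\om+\d\d^c\vp).
\end{equation*}
By \eqref{eqcartan}, $\om_\iy+\d\d^c_{J_\iy}\vp$ is annihilated by $\xi'$ and $w$ where $t\le-2$. So for $t\ll0$ its pullback by $\Psi$ is annihilated by $\pd_t$, and is independent of $t$. By Lemma \ref{lemflow}, $\om'$ differs from this pullback by $O(e^{\kappa t/2})$ in $C^{r-3}$. Thus $\om'$ is $C^{r-3}$ on $X$, with $\iota_{v_1}\om'=0$ along $H_1$.

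For $j\ne1$ we have $\xi_j\vp=0$ along $H_j$, since there $\xi_j$ commutes with $u$ and annihilates $\chi\mu$. So $\d^c\vp(v_j)=0$ along $H_j$, and Cartan's formula gives $\iota_{v_j}\om'=0$. Thus $\om'$ satisfies the same hypotheses as $\om$, with three fewer derivatives. Note also that $|\vp\circ\Psi|\le C|t_1|$, and $|t_j\circ\Psi|\le C(|t_j|+|t_1|)$ for all $j$.

After treating all the faces, the original K\"ahler form on $S_0\sm\bigcup D_i$ has the form
\begin{equation*}
\om=\om''+\d\d^c\psi,\qquad\textstyle|\psi|\le C\bigl(1+\sum|t_i|\bigr),
\end{equation*}
where $\om''$ is a $C^1$ b-form annihilated by $v_i$ and $\xi_i$ along each $H_i$. Any coefficient of $\om''$ involving $e_i$ or $\bar e_i$ is $O(x_i)=O(|z_i|^2)$. So $\om''$ is locally bounded in each chart $W$.

Work locally in $W$, and let $f$ be a holomorphic equation for the divisor. Choose a smooth function $\rho$ with $\d\d^c\rho\ge\om''$. For $C$ large, $\psi'=\psi+\rho+C\log|f|$ is bounded above, and $\d\d^c\psi'\ge\om\ge0$ off the divisor. By averaging over the local isotropy group we may suppose $\psi'$ is defined on an open set of $S_0$. Pulled back to the resolution $S$, it extends across $D$ as a plurisubharmonic function. Hence $\om$ has locally finite mass on $S$. By the Skoda--El Mir theorem \cite[Ch.~III]{Dema}, its extension by zero is a closed positive current.

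\subsubsection{Finishing the proof}

The kernel of $H^2(S,\R)\to H^2(X^\circ,\R)$ is spanned by the components of $D$. So after adding a nonnegative combination of these to our current, we may suppose its class is rational. A multiple of it is then the curvature of a singular Hermitian metric $h$ on a holomorphic line bundle $L\to S$. This curvature is semipositive on $S$, and is a positive multiple of $\om$ on $X^\circ$.

A line bundle with a semipositive curvature current whose absolutely continuous part has positive volume is big, by Popovici \cite[Th.~1.3]{Popo}. So $S$ is Moishezon, and by Artin \cite{Arti} it is a proper algebraic space. In particular, $X^\circ$ contains a dense affine Zariski open set $\Omega$.

Let $P\subset X^\circ$ be finite. Choose a compactly supported function $\phi$ on $X^\circ$, smooth off $P$, and equal to $(n+1)\log|z|^2$ in coordinates centred at each point of $P$. For $k$ large, the curvature of $h^ke^{-\phi}$ is at least $\om$ on $X^\circ$. Apply the $L^2$ estimate for $\bar\pd$ on the Stein manifold $\Omega$ with the K\"ahler metric $\om$ \cite[Ch.~VIII]{Dema}. It produces holomorphic $L^k$-valued $n$-forms, square integrable for $h^k$, with any prescribed $1$-jets at $P$. They extend to sections of $K_S\otimes L^k$, since the local weights of $h$ are bounded above.

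Taking ratios, we get $n$ rational functions on $S$ which are local coordinates at every point of $P$. They define a separated \'etale map from a Zariski open neighbourhood of $P$ in $X^\circ$ to affine space. By Zariski's Main Theorem this neighbourhood is a quasi-affine scheme. So $X^\circ$ is a smooth variety in which every finite set lies in an affine open set. Every normal variety with this property is quasi-projective, by Benoist \cite{Beno}. This proves Theorem \ref{thmE}. \qed

\end{document}
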